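# A short proof of the nonequilibrium invariance principle for the occupation time of symmetric exclusion in $d\ge 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhao proved an invariance principle for the occupation time of the symmetric simple exclusion process on $\mathbb Z^d$, $d\ge2$, started from a product measure with a smooth profile. Their proof rests on a hierarchy of multi-time correlation estimates. We give a short, self-contained proof. One exponential identity yields both tightness and the Gaussian limit, and the only further input about the particle system is a crude bound on the covariance of two sites at one time. The proof needs no smoothness and also covers deterministic initial configurations. We also correct a factor $2$ in the stated variance for $d=2$.

## 1. Introduction

Let $d\ge 2$. A *bond* is a pair $b=(x,y)$ with $x\in\mathbb Z^d$ and $y=x+e_j$ for some $1\le j\le d$. The symmetric simple exclusion process $(\eta_t)$ on $\{0,1\}^{\mathbb Z^d}$ has generator
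$$Lf(\eta)=\sum_b\big(f(\eta^b)-f(\eta)\big),$$
where $\eta^b$ is $\eta$ with the values at the two ends of $b$ exchanged. We do not accelerate time. Put
$$m_t(x)=\mathbb E\,\eta_t(x),\qquad \bar\eta_t=\eta_t-m_t,\qquad \chi(a)=a(1-a).$$
Let $p_t$ be the law at time $t$ of the random walk that starts at $0$ and jumps to each neighbour at rate one, and let
$$h(t)=\int_0^t p_s(0)\,ds .$$
Throughout, $W$ is a standard Brownian motion, $T>0$ is fixed, and $C[0,T]$ carries the uniform topology.

**Theorem 1.** *Let $N\to\infty$ along any sequence. For each $N$, let $\eta_0$ have an arbitrary product law, possibly deterministic. Suppose that $m_{Nt}(0)\to\theta(t)$ for almost every $t\in[0,T]$. Then*
$$X_N(t):=\frac1{\sqrt{N h(N)}}\int_0^{Nt}\bar\eta_r(0)\,dr\ \Longrightarrow\ \int_0^t\sqrt{2\chi(\theta(s))}\,dW_s\qquad\text{in } C[0,T].$$

The main theorem of Xu and Zhao [XZ, Theorem 1.1] is the following consequence. They assume that $\rho_0$ has a bounded fourth derivative.

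**Corollary 2.** *Let $\rho_0:\mathbb R^d\to[0,1]$ be continuous, and let $\rho$ be the bounded solution of $\partial_t\rho=\Delta\rho$ with initial value $\rho_0$. Let $\eta_0$ have the product law with $\mathbb E\,\eta_0(x)=\rho_0(x/n)$. Put $\beta_{2,n}=n/\sqrt{\log n}$, and $\beta_{d,n}=n$ for $d\ge3$. Then*
$$\Gamma^n(t):=\beta_{d,n}\int_0^t\bar\eta_{n^2s}(0)\,ds\ \Longrightarrow\ \int_0^t\sigma_d(s)\,dW_s\qquad\text{in } C[0,T],$$
*where*
$$\sigma_2^2(s)=\frac{\chi(\rho(s,0))}{\pi},\qquad \sigma_d^2(s)=2\chi(\rho(s,0))\int_0^\infty p_r(0)\,dr\quad(d\ge3).$$

In [XZ] the two-dimensional variance is printed as $\chi/(2\pi)$. That value is correct if $\log n$ is replaced by $\log n^2$ in $\beta_{2,n}$. With the stated normalisation it must be $\chi/\pi$, as an exact computation in Section 6 confirms.

### Previous results

In equilibrium, the central limit theorem is due to Kipnis [K]. The invariance principle follows from Kipnis–Varadhan [KV] and Sethuraman–Xu [SX] for $d\ge3$, and is due to Sethuraman [S] for $d\le2$. Gu, Yang and Zhao [GYZ] recently treated reversible non-gradient exclusion in equilibrium.

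Out of equilibrium, the case $d=1$ is due to Erhard, Franco and Xu [EFX], and the case $d\ge2$ to Xu and Zhao [XZ]. Zhao [Z] later obtained finite-dimensional convergence, without tightness, for exclusion with Glauber dynamics in $d=2$.

The proof in [XZ] is the only earlier proof of their theorem that I know. It uses Kipnis's resolvent decomposition and the functional martingale central limit theorem. Most of its length goes into recursive bounds on correlation functions at one, two, three and four times. These use imported heat kernel and gradient estimates for several stirring particles, and an additional coupling argument in $d=2$.

### What is new

The proof below uses none of these tools.

* Lemma 3 is an exact exponential identity with a complex parameter $z$. At $z=\pm1$ it gives tightness in a few lines, with no correlation estimate.
* At $z=i$ the same identity gives the finite-dimensional distributions, once a law of large numbers is known for one bounded functional.
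* That law of large numbers follows from the Markov property and an equal-time, two-site covariance bound (Lemma 5). The bound need not be sharp. It only has to be uniform in the initial configuration.

All dimensions $d\ge2$ are treated together, and the hypotheses are weaker than in [XZ]. We use without proof only textbook facts: Dynkin's formula, the Kolmogorov–Chentsov tightness criterion, Lévy's continuity theorem, and basic properties of one random walk.

Several ingredients are known. The exponential martingale is standard [KL, Appendix 1]. Redig and Völlering [RV] bounded exponential moments of additive functionals, including those of the exclusion process, by conditioning along the filtration. Proposition 4 is in substance an instance of their bound. The negative sign in Lemma 5 is a case of Liggett's inequality [L, Chapter VIII], and correlation bounds uniform in the initial configuration go back to [FPSV]. The summation by parts in Step 2 of Section 5 adapts a computation in [XZ]. Everything we need from these sources is proved below.

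## 2. Notation and random walk facts

Constants $C$ never depend on $N$ or on the initial law. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of $\ell^2(\mathbb Z^d)$. For a bond $b=(x,y)$ put $\nabla_bf=f(y)-f(x)$. In sums over $b$, the letters $x,y$ always denote the ends of $b$.

From now on $\Delta$ is the lattice Laplacian and $P_tf=e^{t\Delta}f=p_t*f$. If one of $f,g$ is summable and the other is bounded, then
$$\sum_b\nabla_bf\,\nabla_bg=-\langle f,\Delta g\rangle .$$
We write $D(f)=\sum_b(\nabla_bf)^2$. Since $L\eta(x)=\Delta\eta(x)$, we have
$$m_t=P_tm_0,\qquad \mathbb E[\eta_{s+t}\mid\mathcal F_s]=P_t\eta_s,$$
where $(\mathcal F_s)$ is the natural filtration.

By Fourier inversion, $p_t(0)$ is nonincreasing, $p_t(0)\sim(4\pi t)^{-d/2}$, and
$$p_t(x)\le p_t(0)\le \frac{C}{1+t},\qquad \|p_t\|^2=p_{2t}(0)\le\frac C{1+t}.\tag{1}$$
Thus $h(t)\sim(4\pi)^{-1}\log t$ if $d=2$, and $h(\infty)<\infty$ if $d\ge3$. In both cases, for each $c>0$, as $N\to\infty$,
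$$\frac{h(cN)}{h(N)}\to1,\qquad \int_0^{cN}v\,p_v(0)\,dv=o\big(Nh(N)\big).\tag{2}$$

Finally, for every $f:\mathbb Z^d\to[0,1]$ and every bond $b$,
$$|\nabla_bP_tf|\le C(1+t)^{-1/2}.\tag{3}$$
Indeed, the number $K$ of jumps of the walk in the direction $+e_j$ is Poisson with mean $t$ and is independent of the other jumps. The laws of $K$ and $K+1$ are at $\ell^1$ distance $\mathbb E|1-K/t|\le t^{-1/2}$.

## 3. An exponential identity, and tightness

Let $F$ be a real step function on $[0,\infty)$ with bounded support. Define
$$S=\int_0^\infty F(r)\,\bar\eta_r(0)\,dr,\qquad u_r=\int_r^\infty F(v)\,p_{v-r}\,dv .$$
Then $u_r=0$ for large $r$, and away from the jumps of $F$,
$$\partial_ru_r+\Delta u_r=-F(r)\,\delta_0.\tag{4}$$
Hence $\frac{d}{dr}\frac12\|u_r\|^2=D(u_r)-F(r)u_r(0)$. Integrating gives
$$\frac12\|u_0\|^2+\int_0^\infty D(u_r)\,dr=\int_0^\infty F(r)\,u_r(0)\,dr.\tag{5}$$

Let $\varphi(a)=e^a-1-a$. For $z\in\mathbb C$ put
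$$A(z)=\int_0^\infty\sum_b\varphi\big(-z\,\nabla_bu_r\,\nabla_b\eta_r\big)\,dr .$$

**Lemma 3.** *For every initial law and every $z\in\mathbb C$,*
$$\mathbb E\,e^{zS-A(z)}=\mathbb E\,e^{z\langle u_0,\bar\eta_0\rangle}.\tag{6}$$

*Proof.* Let $H_r(\eta)=z\langle u_r,\eta\rangle$. Then
$$M_t=\exp\Big(H_t(\eta_t)-\int_0^t\big[e^{-H_r}(\partial_r+L)e^{H_r}\big](\eta_r)\,dr\Big)$$
is a martingale. If $u_r$ is cut off outside a finite box, this is Dynkin's formula for the local function $e^{H_r}$ together with the product rule. The cutoff is removed by bounded convergence, since $u_r$ and $\partial_ru_r$ are bounded in $\ell^1$.

An exchange across $b$ changes $\langle u_r,\eta\rangle$ by $-\nabla_bu_r\nabla_b\eta$, and these changes sum over $b$ to $\langle\Delta u_r,\eta\rangle$. So, by (4),
$$e^{-H_r}(\partial_r+L)e^{H_r}=-zF(r)\,\eta(0)+\sum_b\varphi(-z\nabla_bu_r\nabla_b\eta).$$
For large $t$, the equality $\mathbb EM_t=\mathbb EM_0$ therefore reads
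$$\mathbb E\exp\Big(z\int_0^\infty F(r)\,\eta_r(0)\,dr-A(z)\Big)=\mathbb E\,e^{z\langle u_0,\eta_0\rangle}.$$
Since $\int_0^\infty F(r)m_r(0)\,dr=\langle u_0,m_0\rangle$, centring both sides gives (6). ∎

**Proposition 4.** *For every product initial law, every $s\ge0$ and every $\tau>0$,*
$$\mathbb E\Big(\int_s^{s+\tau}\bar\eta_r(0)\,dr\Big)^4\le 24e\,\big(\tau h(\tau)\big)^2 .$$

*Proof.* Take $F=(\tau h(\tau))^{-1/2}\,\mathbf 1_{[s,s+\tau]}$. The integral of $v\mapsto p_v(x)$ over an interval of length at most $\tau$ is at most $h(\tau)$. Hence
$$0\le u_r(x)\le\sqrt{h(\tau)/\tau}\le1,$$
and the right side of (5) is at most $1$.

On $[-1,1]$ we have $\varphi(a)\le a^2$. This gives $A(\pm1)\le\int_0^\infty D(u_r)\,dr$. By independence it also gives
$$\mathbb E\,e^{\pm\langle u_0,\bar\eta_0\rangle}\le\prod_x\Big(1+\frac{u_0(x)^2}4\Big)\le e^{\|u_0\|^2/4}.$$
Now (6) and (5) yield
$$\mathbb E\,e^{\pm S}\le\exp\Big(\frac14\|u_0\|^2+\int_0^\infty D(u_r)\,dr\Big)\le e .$$
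The claim follows from $S^4\le24\cosh S$. ∎

By Proposition 4 and (2), for $0\le s<t\le T$,
$$\mathbb E\,|X_N(t)-X_N(s)|^4\le24e\Big(\frac{h(NT)}{h(N)}\Big)^2(t-s)^2\le C(t-s)^2.\tag{7}$$
Since $X_N(0)=0$, the Kolmogorov–Chentsov criterion shows that $(X_N)$ is tight in $C[0,T]$.

## 4. The covariance of two sites

**Lemma 5.** *For every product initial law, in particular every deterministic one, and all $x\ne y$ and $t\ge 0$,*
$$-C(1+t)^{-1/2}\le\operatorname{Cov}(\eta_t(x),\eta_t(y))\le0 .$$

*Proof.* For a two-point set $B=\{x,y\}$, call this covariance $c_t(B)$. Let $L_2$ be the generator of the exclusion process with two particles. It is a bounded operator on bounded functions of two-point sets. Let $\pi_t$ be its transition kernel.

An exchange across $b$ has the same effect on $\prod_{v\in B}\eta(v)$ whether it is applied to $\eta$ or to $B$. So $B\mapsto\mathbb E[\eta_t(x)\eta_t(y)]$ evolves under $L_2$.

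The product $m_t(x)m_t(y)$ evolves under the generator of two independent walks. That generator differs from $L_2$ only by allowing a particle to jump onto the other. When $x$ and $y$ are neighbours, these two extra jumps contribute $m_t(x)^2+m_t(y)^2-2m_t(x)m_t(y)$. Subtracting,
$$\partial_tc_t(B)=L_2c_t(B)-\mathbf 1_{\{|x-y|=1\}}\big(m_t(x)-m_t(y)\big)^2,\qquad c_0=0 .$$
We view bonds as two-point sets. Duhamel's formula gives
$$c_t(B)=-\int_0^t\sum_b\pi_{t-s}(B,b)\,(\nabla_bm_s)^2\,ds\le0.\tag{8}$$

Now apply this upper bound to the process started from the configuration $\mathbf 1_B$, whose mean at time $t$ is $q=P_t\mathbf 1_B$. It says that $\pi_t(B,\{x',y'\})\le q(x')q(y')$. Therefore
$$\sum_b\pi_t(B,b)\le d\,\|q\|_{\ell^1}\|q\|_{\ell^\infty}\le4d\,p_t(0).$$
Inserting this, (1) and (3) into (8), we get
$$|c_t(B)|\le C\int_0^t\frac{ds}{(1+t-s)(1+s)}=\frac{2C\log(1+t)}{2+t}.$$
This implies the lower bound. ∎

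For a bond $b=(x,y)$ put
$$\xi_t(b)=(\nabla_b\eta_t)^2-2\chi(m_t(x)).$$
Note that $|\xi_t(b)|\le1$.

**Lemma 6.** *For every product initial law, all bonds $b,b'$ and all $s,t\ge0$,*
$$\big|\mathbb E[\xi_s(b')\,\xi_{s+t}(b)]\big|\le C(1+t)^{-1/2}.$$

*Proof.* Let $\zeta=P_t\eta_s$. We have $(\nabla_b\eta)^2=\eta(x)+\eta(y)-2\eta(x)\eta(y)$. Apply Lemma 5 to the process restarted from $\eta_s$, and then use (3):
$$\begin{aligned}\mathbb E\big[(\nabla_b\eta_{s+t})^2\mid\mathcal F_s\big]&=\zeta(x)+\zeta(y)-2\zeta(x)\zeta(y)+O\big((1+t)^{-1/2}\big)\\&=2\chi(\zeta(x))+O\big((1+t)^{-1/2}\big).\end{aligned}$$
The implied constants depend only on $d$.

The variable $\zeta(x)=\sum_vp_t(x-v)\eta_s(v)$ has mean $m_{s+t}(x)$. Its weights are nonnegative, and distinct sites have nonpositive covariance by Lemma 5. So its variance is at most $\|p_t\|^2\le C/(1+t)$. Since $\chi$ is $1$-Lipschitz on $[0,1]$,
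$$\mathbb E\,\big|\mathbb E[\xi_{s+t}(b)\mid\mathcal F_s]\big|\le C(1+t)^{-1/2}.$$
The lemma follows because $\xi_s(b')$ is $\mathcal F_s$-measurable and bounded by $1$. ∎

## 5. Proof of Theorem 1

Tightness was proved in Section 3, so it remains to identify the finite-dimensional limits. Fix $a_1,\dots,a_k\in\mathbb R$ and $t_1,\dots,t_k\in(0,T]$. Constants may now depend on these. Put
$$f=\sum_ja_j\mathbf 1_{[0,t_j)},\qquad \kappa=(Nh(N))^{-1/2},\qquad V=2\int_0^Tf(s)^2\chi(\theta(s))\,ds .$$
We use the notation of Section 3 with $F(r)=\kappa f(r/N)$, so that $S=\sum_ja_jX_N(t_j)$. By Lévy's theorem it suffices to prove
$$\mathbb E\,e^{iS}\to e^{-V/2}.\tag{9}$$

With $g_t=\int_0^tp_v\,dv$, we have
$$u_{Ns}=\kappa\sum_{j:\,t_j>s}a_j\,g_{N(t_j-s)},\qquad g_t(0)=h(t),\qquad -\Delta g_t=\delta_0-p_t.\tag{10}$$
Moreover,
$$D(g_t)=\langle g_t,\delta_0-p_t\rangle\le h(t),\qquad \|g_t\|^2=\int_0^t\!\!\int_0^tp_{v+v'}(0)\,dv\,dv'\le\int_0^{2t}v\,p_v(0)\,dv .$$
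So (2) and the triangle inequality give
$$\sup_rD(u_r)\le\frac CN,\qquad \varepsilon_N:=\sup_r\|u_r\|\to0.\tag{11}$$

Define
$$Q=\int_0^{NT}\sum_b(\nabla_bu_r)^2(\nabla_b\eta_r)^2\,dr,\qquad \bar Q=2\int_0^{NT}\sum_b(\nabla_bu_r)^2\chi(m_r(x))\,dr .$$
By (11), $0\le Q\le C$. We show that $Q\to V$ in probability, and then apply Lemma 3.

**Step 1: $Q-\bar Q\to0$ in $L^2$.** We have $Q-\bar Q=\int_0^{NT}\sum_b(\nabla_bu_r)^2\xi_r(b)\,dr$. By Lemma 6 and (11),
$$\mathbb E(Q-\bar Q)^2\le\frac C{N^2}\int_0^{NT}\!\!\int_0^{NT}\frac{dr\,dr'}{\sqrt{1+|r-r'|}}\le \frac C{\sqrt N}.$$

**Step 2: $\bar Q\to V$.** Write $\bar Q=2\int_0^TI_N(s)\,ds$, where
$$I_N(s)=N\sum_bw(x)(\nabla_bu)^2,\qquad u=u_{Ns},\quad w=\chi(m_{Ns}).$$
By (11), $0\le I_N\le C$. Fix $s\in(0,T)$ such that $m_{Ns}(0)\to\theta(s)$. Use $w(x)\nabla_bu=\nabla_b(wu)-u(y)\nabla_bw$, sum by parts, and apply (10):
$$I_N(s)=N\kappa f(s)\,w(0)\,u(0)-N\kappa\sum_{j:\,t_j>s}a_j\big\langle wu,\,p_{N(t_j-s)}\big\rangle-N\sum_bu(y)\,\nabla_bw\,\nabla_bu .$$

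For this fixed $s$, each of the quantities
$$\kappa,\qquad\|p_{N(t_j-s)}\|,\qquad\sup_b|\nabla_bw|,\qquad D(u)^{1/2}$$
is $O(N^{-1/2})$. For the last three this follows from (1), (3) and (11) respectively. By Cauchy–Schwarz, the second and third terms of $I_N(s)$ are therefore $O(\|u\|)$, and they tend to $0$ by (11).

In the first term, $w(0)\to\chi(\theta(s))$. Also, by (10) and (2),
$$N\kappa\,u(0)=\sum_{j:\,t_j>s}a_j\,\frac{h(N(t_j-s))}{h(N)}\to f(s).$$
Thus $I_N(s)\to f(s)^2\chi(\theta(s))$ for almost every $s$. Bounded convergence gives $\bar Q\to V$.

**Step 3: conclusion.** For real $a$ we have $|\varphi(ia)+a^2/2|\le|a|^3/6$. Since $|\nabla_bu_r|\le2\varepsilon_N$,
$$|A(i)+Q/2|\le\varepsilon_NQ .$$
So $A(i)$ is bounded by a constant, and by Steps 1 and 2 it tends to $-V/2$ in probability. Hence $\mathbb E\,|e^{-A(i)}-e^{V/2}|\to0$.

By independence, $\mathbb E\langle u_0,\bar\eta_0\rangle^2\le\varepsilon_N^2\to0$. Identity (6) with $z=i$ now gives
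$$e^{V/2}\,\mathbb E\,e^{iS}=\mathbb E\,e^{iS-A(i)}+o(1)=\mathbb E\,e^{i\langle u_0,\bar\eta_0\rangle}+o(1)\to1 .$$
This proves (9), and with it Theorem 1. ∎

## 6. Proof of Corollary 2

Take $N=n^2$. Since $\rho_0$ is bounded and continuous, the central limit theorem for the random walk gives
$$m_{n^2t}(0)=\sum_xp_{n^2t}(x)\,\rho_0(x/n)\to\rho(t,0).$$
So Theorem 1 applies with $\theta(t)=\rho(t,0)$. A change of variables gives $\Gamma^n=\gamma_nX_{n^2}$, where $\gamma_n>0$ and
$$\gamma_n^2=\frac{\beta_{d,n}^2\,h(n^2)}{n^2}\to\begin{cases}1/(2\pi),&d=2,\\ h(\infty),&d\ge3.\end{cases}$$
Multiplying this limit by $2\chi(\rho(s,0))$ gives $\sigma_d^2(s)$. ∎

**The constant in dimension two.** The value $\chi/\pi$ can be checked directly. Let $d=2$ and $\rho_0\equiv a\in(0,1)$. The initial law is then stationary, so $\operatorname{Cov}(\eta_s(0),\eta_{s+r}(0))=\chi(a)\,p_r(0)$. Since $h(r)\sim(4\pi)^{-1}\log r$,
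$$\operatorname{Var}\Gamma^n(t)=\frac{2\chi(a)}{n^2\log n}\int_0^{n^2t}h(r)\,dr\to\frac{\chi(a)\,t}{\pi}.$$
The fourth moments are bounded by (7), so any distributional limit has this variance.

The discrepancy in [XZ] arises where the rescaled resolvent at the origin is said to converge to $1/(4\pi)$ rather than $1/(2\pi)$. The later paper [Z] uses $1/(2\pi)$ and obtains $\chi/\pi$ for its model. Our constant also agrees with [GYZ], where the variance is $\chi/(2\pi)$ under the normalisation $\sqrt{N\log N}$.

## References

[EFX] D. Erhard, T. Franco and T. Xu, *Nonequilibrium joint fluctuations for current and occupation time in the symmetric exclusion process*, arXiv:2304.13790.

[FPSV] P. A. Ferrari, E. Presutti, E. Scacciatelli and M. E. Vares, *The symmetric simple exclusion process, I: Probability estimates*, Stochastic Process. Appl. 39 (1991), 89–105.

[GYZ] C. Gu, L. Yang and L. Zhao, *Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases*, arXiv:2606.13442.

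[K] C. Kipnis, *Fluctuations des temps d'occupation d'un site dans l'exclusion simple symétrique*, Ann. Inst. H. Poincaré Probab. Statist. 23 (1987), 21–35.

[KL] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[KV] C. Kipnis and S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986), 1–19.

[L] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[RV] F. Redig and F. Völlering, *Concentration of additive functionals for Markov processes and applications to interacting particle systems*, arXiv:1003.0006.

[S] S. Sethuraman, *Central limit theorems for additive functionals of the simple exclusion process*, Ann. Probab. 28 (2000), 277–302; correction, Ann. Probab. 34 (2006).

[SX] S. Sethuraman and L. Xu, *A central limit theorem for reversible exclusion and zero-range particle systems*, Ann. Probab. 24 (1996), 1842–1870.

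[XZ] T. Xu and L. Zhao, *Nonequilibrium fluctuations for the occupation time of the SSEP in $d\ge2$*, arXiv:2512.09424.

[Z] L. Zhao, *Nonequilibrium fluctuations and moderate deviations for the occupation time of the SSEP with Glauber dynamics*, arXiv:2604.10509.
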